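\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Qu}[Thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\rep}{\operatorname{rep}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\sgn}{\operatorname{sgn}}
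\newcommand{\gldim}{\operatorname{gl.dim}}

\begin{document}

\title{Direct summands and powers of regular modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A module over a finite-dimensional algebra is regular if it is a smooth
point of its scheme of modules. We prove that direct summands of regular
modules are regular, which answers a question of Bobi\'nski and
Schr\"oer. Hence the multiplicities for which a direct sum of given
modules is regular form an order ideal, and we show that every order
ideal occurs. The set of exponents $t$ for which the power $M^t$ of a
regular module $M$ is regular depends only on the irreducible component
containing $M$. For tame algebras it consists of all $t$. In contrast, we
construct one algebra with three simple modules over which each of the
sets $\{0,\ldots,m\}$ occurs.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
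\numberwithin{equation}{section}
\tableofcontents

\parskip2mm

\section{Introduction and main results}

We work over an algebraically closed field $K$ of arbitrary
characteristic. The letter $A$ stands for a finite-dimensional
$K$-algebra, and all modules are finite-dimensional.

\subsection{Regular modules}
The $A$-modules with dimension vector $\bd$ are the closed points of an
affine scheme $\Spec(A,\bd)$. A module is \emph{regular} if the local ring
of this scheme at the corresponding point is regular. Examples are the
modules $M$ with $\Ext_A^1(M,M)=0$ or with $\Ext_A^2(M,M)=0$. Both of these
conditions pass from $M$ to its direct summands and to its powers $M^t$.

Regularity itself is not defined by the vanishing of an additive functor,
and it does not pass to powers. Indeed, Bobi\'nski and Schr\"oer
\cite[Section~4.4]{BS26} found a regular module $M$ such that $M\oplus M$
is not regular. For direct summands they obtained two partial results.
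Summands of $\tau$-regular modules, which form a subclass of the regular
modules, are $\tau$-regular. Also, if an irreducible component is the
closure of a direct sum of components, then it is generically regular if
and only if all the summands are. At the end of \cite[Section~2]{BS26} they
ask about the general case.

\begin{Qu}[Bobi\'nski, Schr\"oer]\label{qu:BS}
\quad
\begin{itemize}\itemsep2mm
\item[(i)] Is every direct summand of a regular module regular?
\item[(ii)] Does the regularity of $M^t$ for one $t\ge2$ imply the
regularity of $M$?
\end{itemize}
\end{Qu}

We answer both questions. We then determine which patterns of regular and
non-regular direct sums are possible.

\subsection{Main results}
Both parts of Question~\ref{qu:BS} have a positive answer.

\begin{Thm}\label{thm:main1}
If $M\oplus N$ is regular, then $M$ and $N$ are regular.
\end{Thm}

The proof is short. It is an infinitesimal version of the classical fact
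that the fixed point scheme of a torus acting on a smooth scheme is smooth
\cite{F73,I72}. The statement is special to regularity: it fails for
reduced points and for normal points, see Section~\ref{ex:normal}.

For $A$-modules $M_1,\ldots,M_r$ put
$$
\Reg(M_1,\ldots,M_r):=\{\ba\in\N^r\mid
M_1^{a_1}\oplus\cdots\oplus M_r^{a_r}\text{ is regular}\}.
$$
An \emph{order ideal} in $\N^r$ is a non-empty subset $\cD$ such that
$\ba\le\bb$ and $\bb\in\cD$ imply $\ba\in\cD$. By Theorem~\ref{thm:main1}
the set $\Reg(M_1,\ldots,M_r)$ is an order ideal. There is no further
restriction.

\begin{Thm}\label{thm:main2}
For a subset $\cD$ of $\N^r$ the following are equivalent:
\begin{itemize}\itemsep2mm
\item[(i)] $\cD$ is an order ideal;
\item[(ii)] $\cD=\Reg(M_1,\ldots,M_r)$ for some algebra $A$ and some
$A$-modules $M_i$;
\item[(iii)] $\cD=\Reg(M_1,\ldots,M_r)$ for some triangular algebra $A$
with $\gldim(A)\le2$ and some pairwise $\Hom$-orthogonal bricks $M_i$.
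\end{itemize}
\end{Thm}

For $r=1$ an order ideal is described by one number. We call
$$
\hgt(M):=\sup\{t\in\N\mid M^t\text{ is regular}\}\in\N\cup\{\infty\}
$$
the \emph{height} of $M$. Thus $M^t$ is regular if and only if
$t\le\hgt(M)$. The example in \cite{BS26} has height $1$.

\begin{Thm}\label{thm:main3}
Regular modules which lie in the same irreducible component have the same
height.
\end{Thm}

For $\tau$-regular modules and the condition that all powers are
$\tau$-regular, an analogous statement is proved in
\cite[Section~3]{BS26}.

Theorem~\ref{thm:main3} allows us to compute heights at generic points.
This gives the next result.

\begin{Thm}\label{thm:main4}
Let $A$ be tame, let $M$ be an $A$-module, and let $t\ge1$. Then $M$ is
regular if and only if $M^t$ is regular.
\end{Thm}

It was shown in \cite[Section~4.2]{BS26} that, for tame $A$, a direct sum
of $t$ independent generic modules from a generically regular component is
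regular. Theorem~\ref{thm:main4} applies to each regular module and to its
own powers.

So over a tame algebra only the heights $0$ and $\infty$ occur. One might
hope that for each algebra the finite heights are at least bounded. This is
not the case.

\begin{Thm}\label{thm:main5}
There is a triangular algebra $A$ with three simple modules such that for
each $m\in\N$ there is a brick $M$ over $A$ with $\hgt(M)=m$.
\end{Thm}

The examples behind Theorems~\ref{thm:main2} and \ref{thm:main5} come from
polynomial identities of matrices. Such identities were used in a related
way by Derksen and Makam \cite{DM18}, who compare the maximal ranks of a
linear matrix under substitutions of different sizes.

\subsection{Conventions}
We write $\N=\{0,1,2,\ldots\}$ and order $\N^r$ componentwise. Paths are
composed from right to left. A \emph{brick} is a module $M$ with
$\End(M)\cong K$, and an algebra is \emph{triangular} if its quiver has no
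oriented cycles. The ring of $t\times t$ matrices over $R$ is $\Mat_t(R)$.

\subsection{Organization of the article}
Section~\ref{sec:schemes} collects the criteria for regularity that we
need. Theorem~\ref{thm:main1} (= Theorem~\ref{thm:summands}) is proved in
Section~\ref{sec:summands}.

Section~\ref{sec:components} contains the proofs of
Theorem~\ref{thm:main3} (= Theorem~\ref{thm:component}) and
Theorem~\ref{thm:main4} (= Corollary~\ref{cor:tame}).

In Section~\ref{sec:transfer} we explain how to turn examples over finitely
presented algebras into examples over finite-dimensional algebras. This is
used in Section~\ref{sec:ideals} to prove Theorem~\ref{thm:main2}, and in
Section~\ref{sec:universal} to prove Theorem~\ref{thm:main5}.

\section{Schemes of modules}\label{sec:schemes}

\subsection{Definitions}
Let $Q=(Q_0,Q_1,s,t)$ be a finite quiver, and let $\Lambda=KQ/I$ with $I$ a
finitely generated ideal. We do not require $I$ to be admissible or
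$\Lambda$ to be finite-dimensional. Up to Morita equivalence this includes
all finite-dimensional algebras, and we assume from now on that $A$ is
given in this form.

For $\bd\in\N^{Q_0}$ and a commutative $K$-algebra $R$, an \emph{$R$-point}
of $\Spec(\Lambda,\bd)$ is a tuple $X=(X_a)_{a\in Q_1}$ of matrices over
$R$, with $X_a$ of size $d_{t(a)}\times d_{s(a)}$, which satisfies the
relations in $I$. This defines $\Spec(\Lambda,\bd)$ as a closed subscheme
of the affine space $\rep(Q,\bd)$. The underlying variety is
$\md(\Lambda,\bd)$. The group $G_\bd:=\prod_i\GL_{d_i}$ acts by
conjugation, and $\cO_M$ is the orbit of $M$.

If $(R,\fm)$ is local with residue field $K$, we say that an $R$-point $X$
is \emph{centred at} $M$ if $X$ reduces to $M$ modulo $\fm$.

Regular modules, heights and the sets $\Reg(M_1,\ldots,M_r)$ are defined
for $\Lambda$ as in the introduction. The regular modules form an open
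$G_\bd$-stable subset of $\md(\Lambda,\bd)$, and each of them lies in
exactly one irreducible component.

\subsection{Tangent spaces}
Let $T_M$ be the tangent space of $\Spec(\Lambda,\bd)$ at $M$. Voigt's
Lemma \cite[Section~1.1]{G75} identifies the quotient of $T_M$ by the
tangent space of the orbit with $\Ext_\Lambda^1(M,M)$. Hence
\begin{equation}\label{eq:voigt}
\dim T_M=\dim\cO_M+\dim\Ext_\Lambda^1(M,M)=\dim G_\bd+\varphi(M),
\end{equation}
where
$$
\varphi(M):=\dim\Ext_\Lambda^1(M,M)-\dim\End_\Lambda(M).
$$
A module $M$ is regular if and only if $\dim T_M=\dim\cZ$ for some
irreducible component $\cZ$ containing $M$.

\subsection{Three criteria for regularity}
A \emph{square zero extension} is a surjection $R\to\overline R=R/J$ of
finite-dimensional commutative local $K$-algebras with $J^2=0$. The first
criterion is the infinitesimal characterization of smoothness
\cite[(17.14.2)]{EGA}.

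\begin{Lem}\label{lem:lifting}
A module $M$ is regular if and only if, for each square zero extension
$R\to\overline R$, each $\overline R$-point centred at $M$ lifts to an
$R$-point.
\end{Lem}

Let $P=K[[T_1,\ldots,T_m]]$, and let $X$ be a $P$-point centred at $M$. The
coefficient of $T_i$ in $X$ is a tangent vector at $M$. It therefore gives
a class $\xi_i\in\Ext_\Lambda^1(M,M)$. We call these the \emph{first order
classes} of $X$.

\begin{Lem}\label{lem:family}
If the first order classes of $X$ span $\Ext_\Lambda^1(M,M)$, then $M$ is
regular.
\end{Lem}

\begin{proof}
Conjugate $X$ by $1+U$, where $U$ is a tuple of matrices whose entries are
new variables. We obtain a point $X'$ over a larger power series ring $P'$.
By Voigt's Lemma the linear coefficients of $X'$ span $T_M$.

Let $O$ be the completed local ring at $M$, and choose a surjection
$K[[Y_1,\ldots,Y_e]]\to O$ with $e=\dim T_M$. The point $X'$ gives a
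homomorphism $O\to P'$ which is injective on cotangent spaces. So the
images of $Y_1,\ldots,Y_e$ are part of a regular system of parameters of
$P'$. It follows that $K[[Y_1,\ldots,Y_e]]\to P'$ is injective, and thus
$O\cong K[[Y_1,\ldots,Y_e]]$.
\end{proof}

The \emph{origin} of $\rep(Q,\bd)$ is the point at which all arrows act as
zero.

\begin{Lem}\label{lem:origin}
Suppose that $I$ is generated by linear combinations of paths of length at
least two. Then the origin is a regular point of $\Spec(\Lambda,\bd)$ if
and only if these generators vanish on all of $\rep(Q,\bd)$.
\end{Lem}

\begin{proof}
The defining equations have no constant and no linear terms. So the tangent
space at the origin is $\rep(Q,\bd)$. If the equations vanish at all
$K$-points, then they are zero, and the scheme is an affine space.
Otherwise its dimension is smaller than $\dim\rep(Q,\bd)$.
\end{proof}

\section{Direct summands}\label{sec:summands}

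\begin{Thm}\label{thm:summands}
Let $M$ and $N$ be $\Lambda$-modules. If $M\oplus N$ is regular, then $M$
and $N$ are regular.
\end{Thm}

\begin{proof}
By symmetry it suffices to treat $M$. Let $R\to\overline R=R/J$ be a square
zero extension, and let $\overline X$ be an $\overline R$-point centred at
$M$. Regard $N$ as a constant $\overline R$-point. Then
$\overline X\oplus N$ is centred at $M\oplus N$. By Lemma~\ref{lem:lifting}
it lifts to an $R$-point $Y$. We write
$$
Y_a=\begin{pmatrix}X_a&B_a\\C_a&D_a\end{pmatrix}
\qquad(a\in Q_1).
$$
Here $X_a$ lifts $\overline X_a$, and all entries of $B_a$ and $C_a$ lie in
$J$.

Let $p=a_l\cdots a_1$ be a path. The upper left block of
$Y_{a_l}\cdots Y_{a_1}$ is the sum of $X_{a_l}\cdots X_{a_1}$ and of
products which contain both a factor $B_a$ and a factor $C_{a'}$. The
latter vanish, since $J^2=0$. Thus for each $\rho\in I$ the matrix
$\rho(X)$ is the upper left block of $\rho(Y)=0$. So $X$ is an $R$-point
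which lifts $\overline X$, and $M$ is regular by Lemma~\ref{lem:lifting}.
\end{proof}

\begin{Cor}\label{cor:ideal}
For all modules $M_1,\ldots,M_r$ the set $\Reg(M_1,\ldots,M_r)$ is an order
ideal. In particular, if $M^t$ is regular, then $M^{t'}$ is regular for all
$t'\le t$.
\end{Cor}

\section{Heights and irreducible components}\label{sec:components}

\subsection{The height is an invariant of the component}
The next proof compares two modules by means of a number which depends only
on their component. A comparison of this kind is used for $\tau$-regular
modules in \cite[Section~6]{BS25}.

\begin{Thm}\label{thm:component}
Let $\cZ$ be an irreducible component of $\md(A,\bd)$, and let $M,N\in\cZ$
be regular. Then $\hgt(M)=\hgt(N)$.
\end{Thm}

\begin{proof}
By \eqref{eq:voigt} we have
$$
\varphi(M)=\dim\cZ-\dim G_\bd=\varphi(N).
$$
Suppose that $M^t$ is regular, and let $\cZ'$ be the unique component of
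$\md(A,t\bd)$ which contains $M^t$. The image of the morphism
$$
\cZ\to\md(A,t\bd),\qquad L\mapsto L^t
$$
is irreducible and contains $M^t$. Hence it is contained in $\cZ'$. In
particular, $N^t\in\cZ'$.

For each module $L$ we have $\varphi(L^t)=t^2\varphi(L)$. Therefore
$$
\dim T_{N^t}=\dim G_{t\bd}+t^2\varphi(N)
=\dim G_{t\bd}+t^2\varphi(M)=\dim T_{M^t}=\dim\cZ'.
$$
So $N^t$ is regular. Now exchange the roles of $M$ and $N$.
\end{proof}

\subsection{Summands with at most one parameter}

\begin{Lem}\label{lem:curves}
Let $N_1,\ldots,N_m$ be regular modules such that
$\dim\Ext_A^1(N_i,N_i)\le1$ for all $i$, and $\Ext_A^1(N_i,N_j)=0$ for all
$i\ne j$. Then $N:=N_1\oplus\cdots\oplus N_m$ has infinite height.
\end{Lem}

\begin{proof}
Choose a generator $\xi_i$ of $\Ext_A^1(N_i,N_i)$, possibly zero. Since
$N_i$ is regular, a tangent vector representing $\xi_i$ extends to a
$K[[T]]$-point
$$
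X_i=\sum_{k\ge0}X_{i,k}T^k
$$
with $X_{i,0}=N_i$. Here we applied Lemma~\ref{lem:lifting} repeatedly.

Fix $t\ge1$. Let $\mathbf T_1,\ldots,\mathbf T_m$ be $t\times t$ matrices
whose entries are independent variables, and let $P$ be the power series
ring in these variables. Substituting $\mathbf T_i$ for $T$ defines a
$K$-algebra homomorphism $K[[T]]\to\Mat_t(P)$. Thus
$$
X:=\bigoplus_{i=1}^m\ \sum_{k\ge0}X_{i,k}\otimes\mathbf T_i^k
$$
satisfies the relations of $A$. It is a $P$-point centred at
$\bigoplus_iN_i^t\cong N^t$. Its first order classes are the elements
$\xi_i\otimes E$, with $E$ a matrix unit. They span
$$
\Ext_A^1(N^t,N^t)=\bigoplus_{i=1}^m\Ext_A^1(N_i,N_i)\otimes\Mat_t(K).
$$
By Lemma~\ref{lem:family} the module $N^t$ is regular.
\end{proof}

For a component $\cZ$ let
$$
c(\cZ):=\min\{\dim\cZ-\dim\cO_L\mid L\in\cZ\}.
$$
A component is \emph{indecomposable} if its indecomposable modules form a
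dense subset. We use the following result of Crawley-Boevey and Schr\"oer
\cite[Theorems~1.1 and 1.2]{CBS02}. Each component $\cZ$ is the closure of
the set of modules isomorphic to $N_1\oplus\cdots\oplus N_m$ with
$N_i\in\cZ_i$, for some indecomposable components $\cZ_1,\ldots,\cZ_m$.
Moreover, for $i\ne j$ we have $\Ext_A^1(N_i,N_j)=0$ on a dense open subset
of $\cZ_i\times\cZ_j$. The $\cZ_i$ are the \emph{canonical summands} of
$\cZ$.

\begin{Thm}\label{thm:oneparameter}
Let $\cZ$ be a component whose canonical summands satisfy $c(\cZ_i)\le1$
for all $i$. Then each regular module in $\cZ$ has infinite height.
\end{Thm}

\begin{proof}
We may assume that $\cZ$ contains a regular module. Each of the following
conditions then defines a non-empty open subset of
$\cZ_1\times\cdots\times\cZ_m$:
\begin{itemize}\itemsep2mm
\item[(a)] $N:=N_1\oplus\cdots\oplus N_m$ is regular;
\item[(b)] $\Ext_A^1(N_i,N_j)=0$ for all $i\ne j$;
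\item[(c)] $\dim\cZ_i-\dim\cO_{N_i}=c(\cZ_i)$ for all $i$.
\end{itemize}
The product is irreducible, so there is a tuple satisfying all three. By
Theorem~\ref{thm:summands} each $N_i$ is regular. Now \eqref{eq:voigt} and
(c) give
$$
\dim\Ext_A^1(N_i,N_i)=c(\cZ_i)\le1.
$$
Lemma~\ref{lem:curves} shows that $\hgt(N)=\infty$, and
Theorem~\ref{thm:component} finishes the proof.
\end{proof}

\begin{Cor}\label{cor:tame}
If $A$ is tame, then each $A$-module has height $0$ or $\infty$.
\end{Cor}

\begin{proof}
In each dimension, the indecomposable modules over a tame algebra are
covered, up to isomorphism, by finitely many families with at most one
parameter. Hence $c(\cZ)\le1$ for each indecomposable component $\cZ$. So
regular modules have infinite height by Theorem~\ref{thm:oneparameter}.
Non-regular modules have height $0$ by Corollary~\ref{cor:ideal}.
\end{proof}

The bound $1$ in Theorem~\ref{thm:oneparameter} cannot be raised, see
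Section~\ref{ex:twoloops}.

\section{From finitely presented to finite-dimensional algebras}
\label{sec:transfer}

\subsection{The construction}
The following homogenization is well known. Versions of it are used to
realize projective varieties as moduli spaces of modules, see for example
\cite{H96}. We need it for schemes, so we include the proof.

\begin{Prop}\label{prop:transfer}
Let $\Lambda=KQ/I$ be as in Section~\ref{sec:schemes}. There are a
finite-dimensional triangular algebra $A$ with $3|Q_0|$ simple modules and
$\gldim(A)\le2$, and a fully faithful $K$-linear functor
$F\colon\md(\Lambda)\to\md(A)$, with the following property. For each
$X\in\md(\Lambda,\bd)$, the point $F(X)$ has an open neighbourhood
isomorphic to
$$
G_\bd\times G_\bd\times\Spec(\Lambda,\bd),
$$
in which it corresponds to $(1,1,X)$. In particular, $F(X)$ is regular if
and only if $X$ is regular.
\end{Prop}

\begin{proof}
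Adding a new arrow $c$ together with a relation $c-ba$ changes neither
$\Lambda$ nor its schemes of modules. We can therefore assume that $I$ is
generated by finitely many elements $\rho$, each of which is a linear
combination of parallel paths of length at most two.

The quiver of $A$ has vertices $(i,k)$ with $i\in Q_0$ and $k=0,1,2$. For
$i\in Q_0$, $a\in Q_1$ and $k=1,2$ it has arrows
$$
\iota_{i,k}\colon(i,k-1)\to(i,k)
\qquad\text{and}\qquad
a_k\colon(s(a),k-1)\to(t(a),k).
$$
We impose the relations $a_2\iota_{s(a),1}=\iota_{t(a),2}a_1$. For each
generator $\rho$ we also impose the relation $\widehat\rho$ obtained by
replacing the paths in $\rho$ as follows:
$$
e_i\mapsto\iota_{i,2}\iota_{i,1},\qquad
a\mapsto\iota_{t(a),2}a_1,\qquad
ba\mapsto b_2a_1.
$$
There are no paths of length three, so $A$ is finite-dimensional and
triangular with $\gldim(A)\le2$.

Let $F(X)$ have the space $X_i$ at $(i,k)$, the identity at $\iota_{i,k}$,
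and the map $X_a$ at $a_k$. Any homomorphism $F(X)\to F(Y)$ commutes with
the $\iota_{i,k}$, so it does not depend on $k$. Thus $F$ is fully
faithful.

Consider the open subscheme on which all $\iota_{i,k}$ are invertible. For
an $R$-point of it put $X_a:=\iota_{t(a),1}^{-1}a_1$. The relations of the
first kind say that
$$
a_2=\iota_{t(a),2}\,\iota_{t(a),1}\,X_a\,\iota_{s(a),1}^{-1}.
$$
If they hold and $\rho$ ends in the vertex $j$, then $\widehat\rho$
evaluates to $\iota_{j,2}\iota_{j,1}\rho(X)$. So the $R$-points correspond
functorially to triples $((\iota_{i,1})_i,(\iota_{i,2})_i,X)$, where $X$ is
an $R$-point of $\Spec(\Lambda,\bd)$.
\end{proof}

\subsection{Example}\label{ex:normal}
Let $Q$ have two vertices, a loop $x$ at $1$, and arrows $a\colon1\to2$ and
$b\colon2\to1$. Let $\Lambda=KQ/(x^2-ba)$, and let $S_1,S_2$ be the
one-dimensional modules on which all arrows act as zero. The schemes
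$\Spec(\Lambda,(1,1))$ and $\Spec(\Lambda,(1,0))$ have the coordinate rings
$$
K[x,a,b]/(x^2-ab)\qquad\text{and}\qquad K[x]/(x^2),
$$
respectively. By Proposition~\ref{prop:transfer}, the module
$F(S_1)\oplus F(S_2)$ is a normal point of its scheme, whereas its direct
summand $F(S_1)$ is not even a reduced point.

\section{Every order ideal occurs}\label{sec:ideals}

\subsection{A polynomial identity}
For $m\ge0$ let
$$
f_m(x,y):=\sum_{\pi}\sgn(\pi)\,
x^{\pi(0)}\,y\,x^{\pi(1)}\,y\cdots y\,x^{\pi(m)}\in\Z\langle x,y\rangle,
$$
where $\pi$ runs through the permutations of $\{0,\ldots,m\}$. Thus $f_0=1$
and $f_1=yx-xy$. These are specializations of the Capelli polynomials, and
the next lemma is classical, compare \cite[Chapter~1]{R80}.

\begin{Lem}\label{lem:capelli}
The polynomial $f_m$ vanishes on all pairs of $t\times t$ matrices over $K$
if and only if $t\le m$.
\end{Lem}

\begin{proof}
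For fixed $Y$, the matrix $f_m(X,Y)$ is the value of an alternating
multilinear map at $(1,X,\ldots,X^m)$. If $t\le m$, these matrices are
linearly dependent by the Cayley-Hamilton Theorem. Hence $f_m(X,Y)=0$.

Let $t>m$, and number rows and columns by $0,\ldots,t-1$. Let $X$ be
diagonal with distinct entries $\lambda_0,\ldots,\lambda_{t-1}$. Let $Y$
have the entry $1$ in the positions $(i,i+1)$ and $0$ elsewhere. Then the
$(0,m)$-entry of $f_m(X,Y)$ is the Vandermonde determinant of
$\lambda_0,\ldots,\lambda_m$, which is non-zero.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main2}}
(iii) $\implies$ (ii) is trivial, and (ii) $\implies$ (i) is
Corollary~\ref{cor:ideal}.

(i) $\implies$ (iii): Let $B$ be the set of minimal elements of
$\N^r\setminus\cD$. By Dickson's Lemma $B$ is finite. We have $0\notin B$,
and $\ba\in\cD$ if and only if there is no $\bb\in B$ with $\bb\le\ba$.

Let $Q$ be the quiver with vertices $1,\ldots,r$, loops $x_i$ and $y_i$ at
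each vertex $i$, and a further arrow $w_{ij}\colon j\to i$ for each pair
$(i,j)$, including $i=j$. For $\bb\in B$ let $i_1<\cdots<i_p$ be the
indices $i$ with $b_i>0$. Put $g_i:=f_{b_i-1}(x_i,y_i)$, where $f_0$ is
read as the trivial path at $i$, and define
$$
\rho_\bb:=w_{i_1i_1}^2\,g_{i_1}\,w_{i_1i_2}\,g_{i_2}\cdots
w_{i_{p-1}i_p}\,g_{i_p}.
$$
This is a linear combination of paths of length at least two.

We claim that $\rho_\bb$ is non-zero somewhere on $\rep(Q,\ba)$ if and only
if $\bb\le\ba$. If $a_i<b_i$ for some $i$, then $g_i$ vanishes on
$\rep(Q,\ba)$ by Lemma~\ref{lem:capelli}, and so does $\rho_\bb$. If
$\bb\le\ba$, the same lemma lets us choose the loops such that all
$g_{i_k}$ act non-trivially. Let $w_{i_1i_1}$ act as the identity. The
remaining arrows $w_{ij}$ in $\rho_\bb$ are distinct. We can therefore
choose each $w_{i_ki_{k+1}}$ so that it maps a non-zero vector
$g_{i_{k+1}}(v_{k+1})$ to a vector $v_k$ with $g_{i_k}(v_k)\ne0$. Then
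$\rho_\bb$ acts non-trivially, and the claim follows.

Let $\Lambda:=KQ/(\rho_\bb\mid\bb\in B)$, and let $S_i$ be the
one-dimensional module at the vertex $i$ on which all arrows act as zero.
The module $S_1^{a_1}\oplus\cdots\oplus S_r^{a_r}$ is the origin of
$\rep(Q,\ba)$. By Lemma~\ref{lem:origin} and the claim we get
$\Reg(S_1,\ldots,S_r)=\cD$. Now apply Proposition~\ref{prop:transfer} and
put $M_i:=F(S_i)$. These modules are pairwise $\Hom$-orthogonal bricks,
since $F$ is fully faithful. \qed

\subsection{Example}\label{ex:twoloops}
For $m\ge1$ let $\Lambda=K\langle x,y\rangle/(f_m)$, and let $S$ be the
one-dimensional module with $x=y=0$. By Lemmas~\ref{lem:origin} and
\ref{lem:capelli} the brick $F(S)$ has height $m$. Since
$\Spec(\Lambda,1)$ is an affine plane, the component $\cZ$ containing
$F(S)$ has dimension $4$. It is indecomposable, and its bricks have
two-dimensional orbits. Thus $c(\cZ)=2$.

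\section{One algebra with modules of all heights}\label{sec:universal}

In Section~\ref{ex:twoloops} the polynomial $f_m$ is a relation of the
algebra. We now store it in the module instead. The module carries a list
of instructions, and a fixed set of relations executes them. The idea of
evaluating arbitrary polynomials with a bounded number of registers is
familiar from algebraic complexity theory \cite{BC92}. The point here is to
store the instructions in such a way that they cannot be deformed.

\subsection{Programs}
We use two registers $u$ and $v$. For $0\le j\le4$ define polynomials $U_j$
and $V_j$ in non-commuting variables $x,y,u,v$ by the following table.
$$
\begin{array}{c|ccccc}
j&0&1&2&3&4\\\hline
U_j&1&xu&yu&1&1\\
V_j&0&v&v&v+u&v-u
\end{array}
$$
A \emph{program} is a sequence $(j_0,\ldots,j_n)$ with $j_0=0$, $j_n=5$ and
$j_i\in\{1,2,3,4\}$ for $0<i<n$. It defines elements
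$u_i,v_i\in\Z\langle x,y\rangle$ by $u_0=v_0=0$ and
$$
u_{i+1}:=U_{j_i}(x,y,u_i,v_i),\qquad
v_{i+1}:=V_{j_i}(x,y,u_i,v_i)\qquad(0\le i<n).
$$
Its \emph{output} is $v_n$.

\begin{Lem}\label{lem:program}
Each $f\in\Z\langle x,y\rangle$ is the output of a program
$(j_0,\ldots,j_n)$ with $n+1\ne0$ in $K$.
\end{Lem}

\begin{proof}
Write $f$ as a sum of monomials with signs $\pm1$. After the instruction
$0$ the registers contain $1$ and $0$. The instructions $1$ and $2$ build a
monomial in the register $u$, from right to left. The instruction $3$ or
$4$ then adds it to $v$ with the required sign and resets $u$ to $1$. Do
this for each monomial. Inserting an instruction $1$ just before the final
$5$ increases $n$ by one and does not change the output.
\end{proof}

\subsection{The algebra}
Let $\Lambda$ be the algebra with generators
$$
h,\ z,\ \sigma,\ x,\ y,\ u,\ v,\ p_0,\ldots,p_5
$$
and the following relations:
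\begin{itemize}\itemsep2mm
\item[(R1)] $p_0,\ldots,p_5$ are orthogonal idempotents with sum $1$;
\item[(R2)] $h$ commutes with $z,x,y,u,v,p_0,\ldots,p_5$, and $\sigma$
commutes with $z,x,y$;
\item[(R3)] $h\sigma=\sigma zh$, \ $hp_0=p_0$, \ $zhp_5=p_5$ \ and \
$\sigma p_5=0$;
\item[(R4)] $up_0=vp_0=0$, and for $0\le j\le4$ we have
$$
u\sigma p_j=\sigma U_jp_j\qquad\text{and}\qquad
v\sigma p_j=\sigma V_jp_j;
$$
\item[(R5)] $vp_5=0$.
\end{itemize}
We regard $\Lambda$ as given by a quiver with one vertex.

Fix $f\in\Z\langle x,y\rangle$ with constant term zero, and a program
$(j_0,\ldots,j_n)$ for $f$ as in Lemma~\ref{lem:program}. Let $\zeta\in K$
be a primitive $(n+1)$-th root of unity, and put
$\Lambda_f:=K\langle x,y\rangle/(f)$.

Let $R$ be a commutative $K$-algebra, and let $X,Y\in\Mat_t(R)$ with
$f(X,Y)=0$. We define an $R$-point $N(X,Y)$ of $\Spec(\Lambda,t(n+1))$ on
the free module $\bigoplus_{i=0}^nR^t$. The generator $\sigma$ maps the
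$i$-th summand identically to the $(i+1)$-th one, and it kills the last
summand. All other generators are block diagonal, and on the $i$-th summand
they act by
\begin{gather*}
h=\zeta^i,\qquad z=\zeta,\qquad x=X,\qquad y=Y,\\
u=u_i(X,Y),\qquad v=v_i(X,Y),\qquad p_j=\delta_{j,j_i}.
\end{gather*}
The relations (R1)--(R4) hold by construction, and (R5) is the equation
$f(X,Y)=0$.

Let $N_f$ be the module $N(0,0)$ for $t=1$ and $R=K$. For arbitrary $t$ we
identify $N(0,0)$ with $N_f^t$. An endomorphism of $N_f$ commutes with $h$,
so it is diagonal. It also commutes with $\sigma$, so it is scalar. Thus
$N_f$ is a brick.

\subsection{Deformations of the powers of $N_f$}

\begin{Lem}\label{lem:normalform}
Let $(R,\fm)$ be a finite-dimensional commutative local $K$-algebra. Each
$R$-point centred at $N_f^t$ is of the form $g.N(X,Y)$, where $g\equiv1$
modulo $\fm$, and $(X,Y)$ is an $R$-point of $\Spec(\Lambda_f,t)$ centred
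at the origin.
\end{Lem}

\begin{proof}
Let $W=R^{t(n+1)}$ with the given action of $\Lambda$. The operator
$\prod_{i=0}^n(h-\zeta^i)$ has entries in $\fm$, so it is nilpotent. The
$\zeta^i$ are distinct elements of $K$. Hence
$$
W=W_0\oplus\cdots\oplus W_n,
$$
where $W_i$ is the generalized eigenspace of $h$ for $\zeta^i$. Each $W_i$
is free of rank $t$, and it reduces to the $i$-th summand of $N_f^t$. By
(R2) all generators except $\sigma$ preserve each $W_i$.

The restriction of $p_j$ to $W_i$ is an idempotent which is congruent to
$\delta_{j,j_i}$ modulo $\fm$. So it is equal to $\delta_{j,j_i}$. In
particular, (R3) gives $\sigma W_n=0$.

For $i<n$ we have
$$
(h-\zeta^{i+1})\sigma=\sigma(zh-\zeta^{i+1}).
$$
The operator $zh-\zeta^{i+1}$ is nilpotent on $W_i$, since it vanishes
there modulo $\fm$. Hence $\sigma W_i\subseteq W_{i+1}$. The map
$\sigma\colon W_i\to W_{i+1}$ is an isomorphism modulo $\fm$, and therefore
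an isomorphism.

Lift the standard basis of $W_0/\fm W_0$ to a basis of $W_0$, and transport
it to the other $W_i$ by the powers of $\sigma$. The resulting basis of $W$
is congruent to the standard basis. This defines $g$. We now compute the
matrices of the generators in the new basis.

The generators $z,x,y$ commute with $\sigma$. So they act by matrices
$Z,X,Y$ which are the same for all $W_i$, and $Z\equiv\zeta$ and
$X\equiv Y\equiv0$ modulo $\fm$. By (R3) we have $h=1$ on $W_0$, then
$h=Z^i$ on $W_i$ by induction, and finally $Z^{n+1}=1$. Thus
$$
0=(Z-\zeta)(Z^n+\zeta Z^{n-1}+\cdots+\zeta^n).
$$
The second factor is congruent to $(n+1)\zeta^n\ne0$, so it is invertible.
It follows that $Z=\zeta$.

By (R4) and induction on $i$, the generators $u$ and $v$ act on $W_i$ by
$u_i(X,Y)$ and $v_i(X,Y)$. Now (R5) gives $f(X,Y)=v_n(X,Y)=0$.
\end{proof}

\begin{Prop}\label{prop:universal}
For each $t\ge1$ the following are equivalent:
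\begin{itemize}\itemsep2mm
\item[(i)] The $\Lambda$-module $N_f^t$ is regular;
\item[(ii)] The origin is a regular point of $\Spec(\Lambda_f,t)$.
\end{itemize}
\end{Prop}

\begin{proof}
We use Lemma~\ref{lem:lifting}. Let $R\to\overline R$ be a square zero
extension.

(ii) $\implies$ (i): By Lemma~\ref{lem:normalform} an $\overline R$-point
centred at $N_f^t$ has the form $\overline g.N(\overline X,\overline Y)$.
Lift $\overline g$ to an invertible matrix $g$, and use (ii) to lift
$(\overline X,\overline Y)$ to an $R$-point $(X,Y)$ of
$\Spec(\Lambda_f,t)$. Then $g.N(X,Y)$ is the required lift.

(i) $\implies$ (ii): Let $(\overline X,\overline Y)$ be an
$\overline R$-point of $\Spec(\Lambda_f,t)$ centred at the origin. By (i)
the point $N(\overline X,\overline Y)$ lifts to $R$. By
Lemma~\ref{lem:normalform} the lift has the form $g.N(X,Y)$.

The image $\overline g$ of $g$ over $\overline R$ commutes with the
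standard matrices of $h$ and $\sigma$. Hence it is block diagonal, and all
its diagonal blocks are equal to one matrix $\overline g_0$. Lift
$\overline g_0$ to $g_0\in\GL_t(R)$. Then $(g_0Xg_0^{-1},g_0Yg_0^{-1})$ is
an $R$-point of $\Spec(\Lambda_f,t)$ which lifts
$(\overline X,\overline Y)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main5}}
Apply Proposition~\ref{prop:transfer} to the algebra $\Lambda$ above, which
does not depend on $f$. We obtain a triangular algebra $A$ with three
simple modules, and a fully faithful functor $F$ which preserves heights.

For $m\ge1$ take $f=f_m$, and for $m=0$ take $f=x^2$. In both cases $f$ is
homogeneous of degree at least two, and it vanishes on all pairs of
$t\times t$ matrices if and only if $t\le m$. For $m\ge1$ this is
Lemma~\ref{lem:capelli}. By Lemma~\ref{lem:origin} and
Proposition~\ref{prop:universal}, the module $N_f^t$ is regular if and only
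if $t\le m$. Hence $F(N_f)$ is a brick of height $m$. \qed

\begin{thebibliography}{CBS02}

\bibitem[BC92]{BC92}
M. Ben-Or, R. Cleve,
\emph{Computing algebraic formulas using a constant number of registers},
SIAM J. Comput. 21 (1992), 54--58.

\bibitem[BS25]{BS25}
G. Bobi\'nski, J. Schr\"oer,
\emph{Generically $\tau$-regular irreducible components of module
varieties}, arXiv preprint (2025).

\bibitem[BS26]{BS26}
G. Bobi\'nski, J. Schr\"oer,
\emph{On the additivity of projective presentations of maximal rank},
preprint (2026), arXiv:2605.13029.

\bibitem[CBS02]{CBS02}
W. Crawley-Boevey, J. Schr\"oer,
\emph{Irreducible components of varieties of modules},
J. Reine Angew. Math. 553 (2002), 201--220.

\bibitem[DM18]{DM18}
H. Derksen, V. Makam,
\emph{On non-commutative rank and tensor rank},
Linear Multilinear Algebra 66 (2018), 1069--1084.

\bibitem[EGA]{EGA}
A. Grothendieck,
\emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie},
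Publ. Math. Inst. Hautes \'Etudes Sci. 32 (1967).

\bibitem[F73]{F73}
J. Fogarty,
\emph{Fixed point schemes},
Amer. J. Math. 95 (1973), 35--51.

\bibitem[G75]{G75}
P. Gabriel,
\emph{Finite representation type is open},
in: Representations of Algebras (Ottawa, 1974),
Lecture Notes in Math. 488, Springer, 1975, 132--155.

\bibitem[H96]{H96}
L. Hille,
\emph{Tilting line bundles and moduli of thin sincere representations of
quivers},
An. \c{S}tiin\c{t}. Univ. Ovidius Constan\c{t}a Ser. Mat. 4 (1996),
76--82.

\bibitem[I72]{I72}
B. Iversen,
\emph{A fixed point formula for action of tori on algebraic varieties},
Invent. Math. 16 (1972), 229--236.

\bibitem[R80]{R80}
L.~H. Rowen,
\emph{Polynomial identities in ring theory},
Pure and Applied Mathematics 84, Academic Press, 1980.

\end{thebibliography}

\end{document}
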